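# Necessary and sufficient conditions for Edgeworth expansions of supercritical branching processes in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z_n$ be a supercritical branching process in an i.i.d. environment, with extinction allowed. Assume only that the logarithms of the mean offspring number and of the probability of having a child have $r$ moments. We give an explicit necessary and sufficient condition for the Edgeworth expansion of order $r$ of $\log Z_n$, conditioned on survival. We also characterize the Berry–Esseen bound; for bounded environments it is equivalent to the Kesten–Stigum condition. A recentred central limit theorem and the renewal theorem hold with no condition on the offspring tails.

## 1. Introduction

### 1.1 Setting

Let $Q=Q_0,Q_1,\dots$ be i.i.d. random probability laws on $\{0,1,\dots\}$. Given these laws, let the $\xi_{k,i}$ be independent, with $\xi_{k,i}\sim Q_k$. Put $Z_0=1$ and $Z_{k+1}=\sum_{i=1}^{Z_k}\xi_{k,i}$. Define
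$$A=\sum_j jQ(j),\qquad X=\log A,\qquad u=1-Q(0),\qquad B=1+|X|+|\log u|.$$
Throughout, $\mathbb EB<\infty$ and $\mu=\mathbb EX>0$. When $\mathbb E|X|<\infty$ and $\mu>0$, the condition $\mathbb E|\log u|<\infty$ is necessary and sufficient for the survival event $\mathcal S$ to have probability $p>0$ [SW].

When $\sigma^2=\operatorname{Var}X\in(0,\infty)$, let
$$F_n(x)=\mathbb P(\log Z_n\le n\mu+x\sigma\sqrt n\mid\mathcal S).$$
We write $\Phi$ for the standard normal distribution function and $\|\cdot\|$ for the supremum norm.

Fix an integer $r\ge2$ with $\mathbb E|X|^r<\infty$, and put $\ell=r-2$. Let $\kappa_j$ be the cumulants of $X$. For $b\in\mathbb R^\ell$, define polynomials $\mathcal P_k$ by the formal identity
$$\Big(1+\sum_{j=1}^{\ell}\frac{b_j(\epsilon x)^j}{j!\sigma^j}\Big)\exp\Big(\sum_{j=3}^r\frac{\kappa_j\epsilon^{j-2}x^j}{j!\sigma^j}\Big)=1+\sum_{k=1}^\ell\epsilon^k\mathcal P_k(x)+O(\epsilon^{\ell+1}),$$
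and set $G_n^b=\Phi+\sum_{k=1}^\ell n^{-k/2}\mathcal P_k(-\tfrac{d}{dx})\Phi$. The *Edgeworth expansion of order $r$* is the statement
$$\|F_n-G_n^b\|=o(n^{-(r-2)/2})\quad\text{for some }b\in\mathbb R^{\ell}.\tag{$E_r$}$$
This is the form of the expansion in [BD]. Statement $(E_2)$ is the central limit theorem. For $r=3$,
$$G_n^b(x)=\Phi(x)+\frac{\Phi'(x)}{\sqrt n}\Big(\frac{\kappa_3}{6\sigma^3}(1-x^2)-\frac{b_1}\sigma\Big).$$

Let $(N_r)$ denote the usual smoothness condition:

- for $r=2$, no condition;
- for $r=3$, $|\mathbb Ee^{isX}|<1$ for all $s\neq0$;
- for $r\ge4$, $\limsup_{|s|\to\infty}|\mathbb Ee^{isX}|<1$.

### 1.2 Previous results

Buraczewski and Damek [BD] assume

- (H1) $\mathbb E[(1+|X|^q)(1+(Z_1/A)^{1+\varepsilon})]<\infty$ for some $q>1$ and $\varepsilon>0$;
- (H2) $u$ is bounded away from $0$.

They prove the renewal theorem, the central limit theorem when $\mathbb EX^2<\infty$, and $(E_r)$ for $3\le r\le q-1$ under $(N_r)$. Zhao and Zhang [ZZ] give analogues with immigration.

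More is known at low orders when $Q(0)=0$ a.s. Huang and Liu [HL] proved $(E_2)$ under $\mathbb E[(Z_1/A)\log Z_1]<\infty$. Grama, Liu and Miqueu [GLM] proved a Berry–Esseen bound. Gao [G] and Huang, Zhang and Gao [HZG] identified the $n^{-1/2}$ term. The hypotheses in [HZG], for this term and for the Berry–Esseen rate $n^{-1/2}$, include $\mathbb EX^3<\infty$ and $\mathbb E\,m_\varepsilon^{\eta}<\infty$ for some $\varepsilon,\eta>0$, where
$$m_\varepsilon=\mathbb E[(Z_1/A)^{1+\varepsilon}\mid Q].$$

All of these are sufficient conditions. Beyond the central limit theorem, they all require offspring moments of order greater than one.

### 1.3 New results

For $y\ge0$ put
$$X(y)=\log\sum_j\min(j,e^y)Q(j),\qquad\delta(y)=X-X(y),\qquad d(y)=\mathbb E\delta(y).$$
Thus $d(y)$ is the growth rate lost by capping family sizes at $e^y$. Since $X(y)$ increases from $\log u$ to $X$, we have $|X(y)|\le B$, $0\le\delta(y)\le B-1$ and $d(y)\downarrow0$.

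**Theorem 1.** *Let $r\ge2$, $\mathbb EB^r<\infty$ and $\sigma>0$, and assume $(N_r)$. Then $(E_r)$ holds if and only if both of the following hold:*

*(i) $d(y)=o(y^{-(r-1)/2})$ as $y\to\infty$;*

*(ii) $I(T):=\int_0^T\mathbb E[X^{r-2}-X(y)^{r-2}]\,dy$ has a finite limit as $T\to\infty$.*

For $r=2$, condition (ii) is void. For $r=3$, it says $\int_0^\infty d(y)\,dy<\infty$, and it implies (i).

**Theorem 2.** *Let $\mathbb EB^3<\infty$ and $\sigma>0$; $X$ may be lattice. Then $\|F_n-\Phi\|=O(n^{-1/2})$ if and only if $\int_0^\infty d(y)\,dy<\infty$.*

**Corollary 3.** *Assume $\sigma>0$, and assume $(N_r)$ in the statements about $(E_r)$.*

*(a) $(E_r)$ holds if $\mathbb EB^r<\infty$ and $\mathbb E[(Z_1/A)(\log^+Z_1)^{r/2}]<\infty$. For $r\geq3$, the exponent $r/2$ cannot be lowered.*

*(b) Both hypotheses of (a) hold if $\mathbb E|X|^r+\mathbb E(\log m_\varepsilon)^r<\infty$ for some $\varepsilon>0$.*

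*(c) Suppose $B$ is bounded. Then $(E_3)$ and the Berry–Esseen bound are each equivalent to $\mathbb E[Z_1\log^+Z_1]<\infty$. For $r\ne3$, $(E_r)$ is equivalent to $\mathbb E[Z_1;Z_1>x]=o((\log x)^{-(r-1)/2})$.*

Compared with [BD], hypothesis (H2) is dropped, $r+1$ moments of $X$ are reduced to $r$, and the power moment of the offspring law is replaced by an exact condition. By (b), the results also cover the hypotheses quoted from [HZG]. The equivalences are within the class $\mathbb EB^r<\infty$; we do not claim that the $r$-th moment of $\log u$ is itself necessary.

**Theorem 4.** *(a) Let $\mathbb EB^2<\infty$ and $\sigma>0$. Put $v_0=0$ and $v_{n+1}=v_n+\max(\mu-d(v_n),\mu/2)$. Conditionally on $\mathcal S$, $(\log Z_n-v_n)/(\sigma\sqrt n)$ converges in law to $N(0,1)$.*

*(b) Suppose $X$ is not supported on any set $a\mathbb Z$. Under the standing assumptions alone, for every $h>0$,*
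$$\mathbb E\big[\#\{n:\log Z_n\in(y,y+h]\}\mid\mathcal S\big]\to h/\mu\qquad(y\to\infty).$$

**Method and credit.** We show that a population of size $e^y$ makes a logarithmic step close to $X(y)$. Truncating at the population size is classical in Kesten–Stigum and Seneta–Heyde theory; see [T] for norming in random environments. The ratio of characteristic functions in Section 4 comes from [BD]. In our setting it does not converge exponentially fast, so high frequencies need a separate argument (Section 5). Necessity is proved by Lindeberg replacement (Section 6). Theorem 4(b) is an application of a theorem of Korshunov [K].

Constants $c,C>0$ may depend on $r$ and on the law of $Q$. A subscript $k$ on $A,X,B,\delta$ refers to $Q_k$.

## 2. One generation

For an integer $z\ge1$ let $\Delta_k(z)=(zA_k)^{-1}\sum_{i\le z}\xi_{k,i}$ and $\Delta(z)=\Delta_0(z)$. Put $D(z)=\log\Delta(z)$ if $\Delta(z)>0$, and $D(z)=0$ otherwise. Let
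$$\rho(h)=e^{-h/4}+\mathbb E[B;B>h/2].$$
If $\mathbb EB^r<\infty$, then $\rho(h)=o(h^{1-r})$.

**Lemma 5.** *Let $x,h\ge0$, $0\le y_1\le\log z-h$, $y_2\ge\log z+h$ and $t\in[y_1,y_2]$. Then*
$$\mathbb P(|D(z)|>B+x\mid Q)\le3e^{-x},\tag{1}$$
$$\mathbb P(\Delta(z)=0)\le e^{-h/2}+\mathbb P(B>h/2),\tag{2}$$
$$\mathbb ED(z)\le-d(y_2)+C\rho(h),\tag{3}$$
$$\mathbb E|D(z)+\delta(t)|\le2(d(y_1)-d(y_2))+C\rho(h),\tag{4}$$
$$\mathbb E|D(z)|\le2d(\tfrac12\log z)+C\rho(\tfrac12\log z).\tag{5}$$

*Proof.* Write $\mathbb E_Q,\mathbb P_Q$ for conditioning on $Q$, and drop the argument $z$. The number $N$ of nonzero $\xi_{0,i}$, $i\le z$, is binomial with parameters $(z,u)$. Therefore
$$\mathbb E_Q[e^{-D};N>0]\le zA\,\mathbb E_Q\frac2{N+1}\le\frac{2A}u\le2e^B.$$
Also $\mathbb E_Q[e^D;N>0]=1$. Markov's inequality gives (1). In particular, $\mathbb E_QD^2\le CB^2$.

Suppose first that $B\le h/2$. Put
$$W_y=z^{-1}e^{-X(y)}\sum_{i\le z}\min(\xi_{0,i},e^y).$$
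Then $\mathbb E_QW_y=1$ and $\operatorname{Var}_QW_{y_1}\le z^{-1}e^{y_1-X(y_1)}\le e^{-h/2}$. Chebyshev's inequality gives $\mathbb P_Q(N=0)\le e^{-h/2}$, which proves (2). It also gives $\mathbb P_Q(W_{y_1}<1/2)\le4e^{-h/2}$.

On $\{W_{y_1}\ge1/2\}$ we have $D+\delta(y_1)\ge\log W_{y_1}\ge-2|W_{y_1}-1|$. Using Cauchy–Schwarz on the complement,
$$\mathbb E_Q(D+\delta(y_1))^-\le CBe^{-h/4}.$$

Let $\Omega=\{N>0,\ \max_{i\le z}\xi_{0,i}\le e^{y_2}\}$. Then $\mathbb P_Q(\Omega^c)\le e^{-h/2}+zAe^{-y_2}\le2e^{-h/2}$. On $\Omega$ we have $D+\delta(y_2)=\log W_{y_2}\le W_{y_2}-1$, and $\mathbb E_Q[W_{y_2}-1;\Omega]\le\mathbb P_Q(\Omega^c)$. Using Cauchy–Schwarz on $\Omega^c$,
$$\mathbb E_Q(D+\delta(y_2))\le CBe^{-h/4}.$$
Since $|x|=x+2x^-$, the last two displays give
$$\mathbb E_Q|D+\delta(y_1)|\le\delta(y_1)-\delta(y_2)+CBe^{-h/4}.$$
Moreover, $|\delta(t)-\delta(y_1)|\le\delta(y_1)-\delta(y_2)$.

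If $B>h/2$, we use $\mathbb E_Q|D+\delta(y)|\le CB$, valid for all $y$. Averaging over $Q$ proves (3) and (4). For (5), take $y_1=h=\frac12\log z$ and let $t=y_2\to\infty$. ∎

## 3. A priori bounds

Let $U_k=\{Z_k>0\}$ and $K_k=U_k\setminus U_{k+1}$. Put $D_k=\log\Delta_k(Z_k)$ on $U_{k+1}$, and $D_k=0$ elsewhere. Define
$$L_n=\sum_{k<n}(X_k+D_k),\qquad V_n=L_n-n\mu,\qquad S_n=\sum_{k<n}(X_k-\mu),$$
$$Y_k=V_k+X_k-\mu,\qquad J_k=\mu+B_k+|D_k|.$$
Thus $L_n=\log Z_n$ on $U_n$, and $V_{k+1}=Y_k+D_k$.

Write $\mathbb E_k,\mathbb P_k$ for conditioning on $(Z_0,\dots,Z_k,Q_0,\dots,Q_{k-1})$. By (1), under $\mathbb P_k$ the variable $J_k$ is stochastically dominated by a fixed variable $J$, namely $\mu+2B+\log3$ plus an independent standard exponential variable.

Every state $z\ge1$ of the Markov chain $(Z_n)$ is transient. Indeed, either the chain can jump from $z$ to $0$, or it is nondecreasing and increases with positive probability. So the time spent in any finite set of positive states has an exponential tail, and $Z_n\to\infty$ on $\mathcal S$. By (5), the variables
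$$e_k:=\mathbb E_k|D_k|$$
are uniformly bounded and tend to $0$ a.s. In particular, $\mathbb E|D_k|\to0$.

Assume now that $\mathbb EB^r<\infty$ with $r\ge2$. Let $\Lambda_k=U_k\cap\{V_k<-\mu k/2\}$. On $\Lambda_k$ we have $|V_k|\le\mu k$. By (2) and (5),
$$e_k\le2d(\mu k/4)+Ck^{1-r},\qquad\mathbb P_k(K_k)\le Ck^{-r}\qquad\text{off }\Lambda_k.\tag{6}$$

**Lemma 6.** *For every $\varepsilon>0$,*
$$\mathbb P(\exists k\ge n:|V_k|>\varepsilon k)=o(n^{1-r}),\qquad\mathbb P(U_n\setminus\mathcal S)=\sum_{k\ge n}\mathbb P(K_k)=O(n^{1-r}).\tag{7}$$
*If also $d(y)=O(1/y)$, then $\mathbb E|V_n|^r\le Cn^{r/2}$.*

*Proof.* The process $M_n=V_n-\sum_{k<n}\mathbb E_kD_k$ is a martingale. Its increments are conditionally dominated in absolute value by $J'=J+\mathbb EJ\in L^r$.

Among the first $2n$ increments, discard those exceeding $n$ in absolute value, and recentre. The total recentring is at most $2n\mathbb E[J';J'>n]=o(n)$. Doob's and Rosenthal's inequalities [HH] with exponent $2r$ give
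$$\mathbb P\Big(\max_{k\le2n}|M_k|>\frac{\varepsilon n}3\Big)\le2n\mathbb P(J'>n)+C_\varepsilon n^{-2r}\big(n^r+n\,\mathbb E\min(J',n)^{2r}\big)=o(n^{1-r}).$$
Choose $z_0$ such that $e_k\le\varepsilon/3$ when $Z_k>z_0$. Then $|V_k-M_k|\le\varepsilon k/3+CN$, where the time $N$ spent in $\{1,\dots,z_0\}$ has an exponential tail. Summing over dyadic blocks proves the first part of (7). The second part follows from the first and (6).

Finally, Burkholder's inequality gives $\|M_n\|_{L^r}\le C\sqrt n$. If $d(y)=O(1/y)$, then (6) and (7) give $\|e_k\|_{L^r}\le Ck^{-1+1/r}$. Hence $\|V_n-M_n\|_{L^r}\le Cn^{1/r}$. ∎

## 4. Characteristic functions

In Sections 4–6, $r\ge3$, $\mathbb EB^r<\infty$ and $\sigma>0$.

Let $\lambda(s)=\mathbb Ee^{is(X-\mu)}$. Fix $s_0>0$ small enough that
$$e^{-0.6\sigma^2s^2}\le|\lambda(s)|\le e^{-0.4\sigma^2s^2}\qquad(|s|\le s_0).$$
Put
$$\widehat G_n^b(s)=\int e^{is\sigma\sqrt n\,x}\,dG_n^b(x),\qquad P_b(s)=1+\sum_{j=1}^\ell \frac{b_j(is)^j}{j!}.$$
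The classical expansion [GK, §41] states that, for small enough $s_0$, uniformly in $|s|\le s_0$ and with $t=s\sigma\sqrt n$,
$$|\lambda(s)^n-\widehat G_n^0(s)|\le o(n^{-\ell/2})\,|t|(1+|t|)^{3r}e^{-t^2/4}.$$
Multiplying by $P_b$ and collecting powers of $n^{-1/2}$ gives
$$\int_{|s|\le s_0}|\lambda^nP_b-\widehat G_n^b|\,\frac{ds}{|s|}=o(n^{-\ell/2}).\tag{8}$$
This remains true if $b_\ell=O(\log n)$ depends on $n$, since the discarded coefficients are $O(n^{-(\ell+1)/2}\log n)$. For such $b$, also $\|(G_n^b)'\|\le C$, and $\int_{|s|>s_0}|\widehat G_n^b|\,ds/|s|$ is exponentially small.

**In the rest of Section 4 and in Section 5, assume $d(y)=O(y^{-(r-1)/2})$.** The symbol $\omega_n$ denotes a bounded nonnegative sequence, varying from line to line, which tends to $0$ if (i) holds.

For $|s|\le s_0$ define
$$f_n(s)=\mathbb E[e^{isV_n};U_n],\qquad\phi_n=f_n/\lambda^n,\qquad c_j(n)=i^{-j}\phi_n^{(j)}(0)\in\mathbb R.$$
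Then $\phi_0=1$ and $\phi_{k+1}-\phi_k=g_k\lambda^{-k-1}$, where
$$g_k(s)=f_{k+1}(s)-\lambda(s)f_k(s)=\mathbb E[e^{isY_k}(e^{isD_k}-1)]-\mathbb E[e^{isY_k};K_k].\tag{9}$$

**Lemma 7.** *For $0\le j<\ell$, the limit $c_j=\lim c_j(n)$ exists, and $|c_j(n)-c_j|\le\omega_nn^{(j-\ell)/2}$. Moreover, $c_\ell(n)=O(\log n)$. Put*
$$b(n)=p^{-1}(c_1,\dots,c_{\ell-1},c_\ell(n)),\qquad m=\lfloor n/2\rfloor.$$
*Then, for $|s|\le s_0$,*
$$|\phi_m(s)-pP_{b(n)}(s)|\le Cn^{1-r}+\omega_nn^{-\ell/2}\sqrt n|s|\,(1+\sqrt n|s|)^{2r}e^{0.3n\sigma^2s^2}.\tag{10}$$

*Proof.* Write $\nu=k+1$ and $R_k=\sqrt\nu+|V_k|+J_k$. Put
$$\alpha_k=\mathbb E[|D_k|R_k^{r-1}],\qquad\beta_k=\mathbb E[R_k^{r-1};K_k].$$
We first show that
$$\alpha_k\le\omega_k,\qquad\sum_{n\le k<2n}\beta_k\le C.\tag{11}$$

Splitting according to $\Lambda_k$, and using (6) and Lemma 6,
$$\mathbb E[|D_k|(\sqrt\nu+|V_k|)^{r-1}]\le\omega_k+Ck^{r-1}\mathbb P(\Lambda_k)\le\omega_k.$$
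Also $\mathbb E[|D_k|J_k^{r-1}]\le H^{r-1}\mathbb E|D_k|+\mathbb E[J^r;J>H]$ for every $H$, so this expectation tends to $0$. This proves the bound on $\alpha_k$. Similarly,
$$\mathbb E[(\sqrt\nu+|V_k|)^{r-1};K_k]\le Ck^{r-1}\mathbb P(K_k)+Ck^{-r}k^{(r-1)/2},$$
$$\mathbb E[J_k^{r-1};K_k]\le k^{r-1}\mathbb P(K_k)+k^{-1}\mathbb EJ^r.$$
Summing and using (7) completes the proof of (11).

Put $w_k=\alpha_k+\sqrt\nu\beta_k$, so that $\sum_{n\le k<2n}w_k\le\omega_nn$. Let $0\le j\le r-1$ and $|s|\le s_0$. Differentiating (9) and using $R_k\ge\sqrt\nu$,
$$|g_k^{(j)}(s)|\le\mathbb E\big[|D_k|(jR_k^{j-1}+|s|R_k^j)\big]+\mathbb E[R_k^j;K_k]\le Cw_k\nu^{(j-r)/2}(1+\sqrt\nu|s|).$$
The first derivative of $\log\lambda$ is $O(|s|)$, and its derivatives of orders $2,\dots,r$ are bounded. Therefore
$$|(\lambda^{-\nu})^{(j)}(s)|\le C\nu^{j/2}(1+\sqrt\nu|s|)^j|\lambda(s)|^{-\nu}.\tag{12}$$
Leibniz's rule now gives
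$$|\phi_{k+1}^{(j)}(s)-\phi_k^{(j)}(s)|\le Cw_k\nu^{(j-r)/2}(1+\sqrt\nu|s|)^re^{0.6\nu\sigma^2s^2}.$$

Sum this bound over dyadic blocks of $k$.

- For $j<\ell$ and $s=0$, we obtain the claimed convergence and rate.
- For $j=\ell$ and $s=0$, we obtain $c_\ell(n)=O(\log n)$ and $|c_\ell(n)-c_\ell(m)|\le\omega_n$.
- For $j=\ell+1$, we obtain $|\phi_m^{(\ell+1)}(s)|\le\omega_n\sqrt n(1+\sqrt n|s|)^re^{0.3n\sigma^2s^2}$.

Finally, $c_0(m)=\mathbb P(U_m)=p+O(n^{1-r})$. Taylor's formula gives (10). ∎

The next lemma identifies the one coefficient that may diverge.

**Lemma 8.** *The sequence $c_\ell(n)+(p/\mu)I(\mu n)$ has a finite limit. Consequently, $c_\ell(n)$ has a finite limit if and only if (ii) holds.*

*Proof.* **Step 1.** Let $\Gamma_k=|D_k+\delta_k(\mu k)|\mathbf 1_{U_k}$. We claim that
$$\sum_k\mathbb E[\Gamma_kR_k^{r-3}]<\infty.\tag{13}$$
Take $n$ large and $h=n^{3/4}$. Split $\sum_{n\le k<2n}\mathbb E[\Gamma_k(\sqrt\nu+|V_k|)^{r-3}]$ into three parts.

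On $\{|V_k|\le h\}$, estimate (4) gives
$$\mathbb E_k\Gamma_k\le2\big(d(\mu k-2h)-d(\mu k+2h)\big)+Ch^{1-r}.$$
Each point lies in at most $Ch$ of the intervals $[\mu k-2h,\mu k+2h]$, and $d$ is monotone. So this part is at most
$$Cn^{(r-3)/2}\big(h\,d(\mu n/2)+nh^{1-r}\big)=O(n^{-1/4}).$$

On $\{|V_k|>h\}\setminus\Lambda_k$ we have $\mathbb E_k\Gamma_k\le Cn^{-(r-1)/2}$ by (6). By Lemma 6, this part is at most $Cn\cdot n^{-(r-1)/2}h^{-3}n^{r/2}=O(n^{-3/4})$.

The events $\Lambda_k$ contribute at most $Cn\cdot n^{r-3}n^{1-r}=O(n^{-1})$.

The block sum is therefore $O(n^{-1/4})$. With $\eta=1/(4r)$, we have $\Gamma_k\le J_k$ and hence
$$\Gamma_kJ_k^{r-3}\le n^{\eta(r-3)}\Gamma_k\nu^{(r-3)/2}+n^{-1-2\eta}J_k^r.$$
Thus the block sums in (13) decay like a negative power of $n$, which proves (13).

**Step 2.** Put $\chi_k(s)=\mathbb Ee^{isX(\mu k)}/\mathbb Ee^{isX}-1$. Since $Q_k$ is independent of the past, (9) gives
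$$\phi_{k+1}-\phi_k=\phi_k\chi_k+\tilde g_k\lambda^{-\nu},$$
where
$$\tilde g_k(s)=\mathbb E[e^{isY_k}(e^{isD_k}-e^{-is\delta_k(\mu k)});U_k]-\mathbb E[e^{isY_k};K_k].$$
By (12),
$$|(\tilde g_k\lambda^{-\nu})^{(\ell)}(0)|\le C\mathbb E[\Gamma_kR_k^{r-3}]+C\beta_k\nu^{-1/2}.$$
This is summable by (11) and (13).

Let $a_j(y)=\mathbb E[X^j-X(y)^j]$. For $1\le j\le\ell$, splitting at $B=\sqrt y$ gives
$$|a_j(y)|\le j\,\mathbb E[\delta(y)B^{j-1}]=O(y^{(j-r)/2}).$$
So $a_j(\mu k)$ is absolutely summable for $j<\ell$, and $a_\ell(y)\to0$.

We have $\chi_k(0)=0$. The derivative $\chi_k^{(j)}(0)$ equals $-i^ja_j(\mu k)$ plus a fixed linear combination of $a_1(\mu k),\dots,a_{j-1}(\mu k)$. Also, $c_j(k)$ is bounded for $j<\ell$, and $c_0(k)=p+O(k^{-2})$. By Leibniz's rule,
$$\sum_k|c_\ell(k+1)-c_\ell(k)+p\,a_\ell(\mu k)|<\infty.$$

Since $X(y)$ is monotone, $a_\ell$ has total variation at most $2\mathbb EB^\ell$. Hence $\sum_{k<n}a_\ell(\mu k)-I(\mu n)/\mu$ converges, which proves the first assertion. The second follows because $a_\ell(y)\to0$. ∎

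## 5. The expansion

**Proposition 9.** *Under $(N_r)$, we have $\mathcal E_n:=\|F_n-G_n^{b(n)}\|\le\omega_nn^{-\ell/2}$. For $r=3$, without $(N_3)$, we still have $\mathcal E_n=O(n^{-1/2})$.*

*Proof.* Put $\tau=\lceil\log^2n\rceil$ and $n'=n-\tau$. We replace the last $\tau$ generations by random walk steps:
$$\widetilde V_n=V_{n'}+S_n-S_{n'},\qquad\widetilde F_n(x)=\mathbb P(\widetilde V_n\le x\sigma\sqrt n\mid U_{n'}).$$

**Step 1: the modified process.** We show that
$$\|\widetilde F_n-G_n^{b(n)}\|\le\omega_nn^{-\ell/2}.\tag{14}$$
The conditional characteristic function of $\widetilde V_n$ is
$$\tilde f(s)=\lambda(s)^\tau\,\mathbb E[e^{isV_{n'}}\mid U_{n'}].$$
Esseen's smoothing inequality [P, Ch. V] gives, for $T>0$,
$$\|\widetilde F_n-G_n^{b(n)}\|\le C\int_{|s|\le T}|\tilde f-\widehat G_n^{b(n)}|\,\frac{ds}{|s|}+\frac C{T\sqrt n}.$$
Take $T=\varepsilon^{-1}n^{(\ell-1)/2}$, and split the integral into three ranges.

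For $|s|\le n^{-r}$, both transforms are $1+O(\sqrt n|s|)$. This range contributes $O(n^{1/2-r})$.

For $n^{-r}\le|s|\le s_0$, use
$$\mathbb P(U_{n'})\tilde f=\lambda^n\phi_m+\sum_{k=m}^{n'-1}\lambda^{n-1-k}g_k,\qquad\mathbb P(U_{n'})=p+O(n^{1-r}).$$
By (9) and (11), $|g_k(s)|\le\omega_kk^{-(r-1)/2}|s|+\mathbb P(K_k)$. The sum over $k$ therefore contributes at most
$$\omega_nn^{-(r-1)/2}\sum_{j=0}^n\int_{|s|\le s_0}|\lambda(s)|^jds+Cn^{1-r}\log n\le\omega_nn^{-\ell/2}.$$
By (10) and (8), the remaining contribution from this range is also at most $\omega_nn^{-\ell/2}$.

For $s_0\le|s|\le T$, condition $(N_r)$ gives $|\tilde f|\le\theta^\tau$, with $\theta<1$ independent of $n$. This range contributes $o(n^{-\ell/2})$.

Letting $\varepsilon\downarrow0$ proves (14). For $r=3$ without $(N_3)$, take $T=s_0$. Then (14), and the rest of the proof, hold with $\omega_n$ merely bounded.

**Step 2: restoring the last generations.** Let $z_n=\lceil e^{\mu n/4}\rceil$ and
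$$\Theta=2\sum_{k=n'}^{n-1}\ \sup_{z\ge z_n}|\Delta_k(z)-1|.$$
The pair $(\Theta,S_n-S_{n'})$ is independent of $(V_{n'},\mathbf 1_{U_{n'}})$. By (2) and (5),
$$\mathbb E|\Delta(z_n)-1|=2\mathbb E(1-\Delta(z_n))^+\le2\mathbb E|D(z_n)|+2\mathbb P(\Delta(z_n)=0)\le Cn^{-(\ell+1)/2}.$$
The sequence $(\Delta_k(z))_{z\ge1}$ consists of averages of exchangeable integrable variables, so it is a reverse martingale. Doob's inequality gives
$$\mathbb P(\Theta>t)\le C\tau^2n^{-(\ell+1)/2}/t.\tag{15}$$

The events $U_{n'}\setminus\mathcal S$, $\bigcup_{k\ge n'}\Lambda_k$ and $\{\Theta>1\}$ each have probability $o(n^{-\ell/2})$. On the rest of $U_{n'}$, we have $Z_k\ge z_n$ for $n'\le k<n$. There, $|V_n-\widetilde V_n|\le\Theta$, because $|\log x|\le2|x-1|$ for $x\ge1/2$. Consequently, uniformly in $x$,
$$|F_n(x)-\widetilde F_n(x)|\le o(n^{-\ell/2})+\mathbb P\big(|\widetilde V_n-x\sigma\sqrt n|\le\Theta\le1\,\big|\,U_{n'}\big).$$

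Put $t_n=n^{-\ell/2}$. By (14), the part with $\Theta\le t_n$ is at most $Ct_n/\sqrt n+\omega_nn^{-\ell/2}$.

For the part with $t_n<\Theta\le1$, condition on $(\Theta,S_n-S_{n'})$. The event then confines $V_{n'}$ to an interval of length $2\Theta$. Given $U_{n'}$, this has probability at most $C\Theta/\sqrt n+2\mathcal E_{n'}+Cn^{1-r}$. By (15),
$$\mathbb E[\Theta;t_n<\Theta\le1]\le C\tau^2n^{-(\ell+1)/2}\log n,\qquad\mathbb P(\Theta>t_n)\le C\tau^2n^{-1/2}.$$

Combining these estimates, $x_n=n^{\ell/2}\mathcal E_n$ satisfies
$$x_n\le\omega_n+C\tau^2n^{-1/2}x_{n'}.$$
Induction shows that $(x_n)$ is bounded. The same inequality then gives $x_n\le\omega_n$. ∎

## 6. Necessity, and proofs of Theorems 1 and 2

We now make no assumption on $d$.

**Proposition 10.** *If $\|F_n-G_n^b\|=O(n^{-\ell/2})$ for a fixed $b$, then $d(y)=O(y^{-(r-1)/2})$. The same holds with $o$ in place of $O$ in both places.*

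*Proof.* In this proof, $\omega_n$ denotes a bounded sequence which tends to $0$ in the $o$ case. For $n\le k\le2n$ put
$$\psi_k(x)=\mathbb E\,\Phi\big((x+S_{2n-k})/\sqrt n\big).$$
Then $\psi_k(x)=\mathbb E\psi_{k+1}(x+X-\mu)$ for $k<2n$. Also $0\le\psi_k\le1$, $0\le\psi_k'\le n^{-1/2}$ and $|\psi_k''|\le1/n$. By Chebyshev's inequality, $\psi_k'(x)\ge cn^{-1/2}$ for $|x|\le\sqrt n$.

We first claim that
$$\big|\mathbb E[\psi_{2n}(V_{2n});U_{2n}]-\mathbb E[\psi_n(V_n);U_n]\big|\le\omega_nn^{-\ell/2}.\tag{16}$$
By (7), we may replace both events by $\mathcal S$. The $\psi_k$ have total variation one, so we may then replace $F_{2n},F_n$ by $G_{2n}^b,G_n^b$. By Fourier inversion, the remaining difference is at most
$$C\int_{\mathbb R}|\widehat G_{2n}^b-\lambda^n\widehat G_n^b|\,e^{-ns^2/2}\,\frac{ds}{|s|}.$$
This is $o(n^{-\ell/2})$: by (8), both transforms approximate $\lambda^{2n}P_b$ on $[-s_0,s_0]$, and the rest of the integral is exponentially small. This proves (16).

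On the other hand, dropping the nonpositive contribution of $K_k$ and using Taylor's formula,
$$\begin{aligned}\mathbb E[\psi_{k+1}(V_{k+1});U_{k+1}]-\mathbb E[\psi_k(V_k);U_k]&\le\mathbb E[\psi_{k+1}(Y_k+D_k)-\psi_{k+1}(Y_k)]\\&\le\mathbb E[\psi_{k+1}'(V_k)\,\mathbb E_kD_k]+n^{-1}\mathbb E[|D_k|J_k].\end{aligned}$$

On $U_k\setminus\Lambda_k$, estimate (3) gives $\mathbb E_kD_k\le-d(2L_k)+Cn^{1-r}$. Since $F_k\to\Phi$, the event $U_k\cap\{|V_k|\le\sqrt n\}$ has probability at least $c$ for large $n$. On this event $2L_k\le5\mu n$. Using (7) for $\Lambda_k$, we obtain
$$\mathbb E[\psi_{k+1}'(V_k)\,\mathbb E_kD_k]\le n^{-1/2}\big(-c\,d(5\mu n)+Cn^{1-r}\big).$$

For fixed $\varepsilon>0$, splitting at $J_k=\varepsilon\sqrt n$ and using (6) and (7) gives
$$\mathbb E[|D_k|J_k]\le2\varepsilon\sqrt n\,d(\mu n/4)+o(n^{-\ell/2}).$$

Sum over $n\le k<2n$ and compare with (16). The result is
$$c\,d(5\mu n)\le2\varepsilon\,d(\mu n/4)+\omega_nn^{-(r-1)/2},$$
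with $c$ independent of $\varepsilon$. Put $\gamma(y)=y^{(r-1)/2}d(y)$ and $n=\lfloor y/(5\mu)\rfloor$, and fix $\varepsilon$ small. For large $y$, monotonicity of $d$ gives
$$\gamma(y)\le\tfrac12\gamma(y/21)+\omega_n.$$
Since $\gamma$ is locally bounded, it is bounded, and $\limsup\gamma\le2\limsup\omega_n$. ∎

**Proof of Theorem 1 for $r\ge3$.** If (i) and (ii) hold, then $b(n)$ converges by Lemma 8, and Proposition 9 gives $(E_r)$.

Conversely, $(E_r)$ implies (i) by Proposition 10. Proposition 9 then gives $\|G_n^b-G_n^{b(n)}\|=o(n^{-\ell/2})$. By the definition of $G_n^b$,
$$G_n^b-G_n^{b(n)}=\sum_{j=1}^\ell(b_j-b_j(n))\,n^{-j/2}\Big(\frac{(-1)^j\Phi^{(j)}}{j!\sigma^j}+O(n^{-1/2})\Big).$$
Since $b_\ell(n)=O(\log n)$, we obtain successively $b_j=c_j/p$ for $j<\ell$, and then $b_\ell(n)\to b_\ell$. Lemma 8 gives (ii). ∎

The coefficients are thus $b_j=p^{-1}\lim_n i^{-j}\phi_n^{(j)}(0)$.

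**Proof of Theorem 2.** Take $r=3$. Each side of the equivalence implies $d(y)=O(1/y)$, by Proposition 10 or by monotonicity of $d$. Under this bound, Proposition 9 shows that $\|F_n-\Phi\|=O(n^{-1/2})$ if and only if $c_1(n)$ is bounded. By Lemma 8, this is equivalent to $\int_0^\infty d(y)\,dy<\infty$. ∎

## 7. The central limit and renewal theorems

**Proof of Theorem 4(a).** The increments of $v_k$ lie in $[\mu/2,\mu]$ and eventually equal $\mu-d(v_k)$. In particular, $v_k/k\to\mu$. Put
$$\theta_k=\mathbb E_kD_k+d(v_k),\qquad N_n=\sum_{k<n}(D_k-\mathbb E_kD_k).$$
Then
$$L_n-v_n=S_n+N_n+\sum_{k<n}\theta_k+O(1).\tag{17}$$
Since $\mathbb E|D_k|\to0$ and $J\in L^2$, we have $\mathbb ED_k^2\to0$. Doob's inequality gives $\max_{k\le n}|N_k|=o_{\mathbb P}(\sqrt n)$ and $\max_{k\le n}|S_k|=O_{\mathbb P}(\sqrt n)$.

By (7), the events
$$\Omega_j=\mathcal S\cap\{|L_k-v_k|\le v_k/4\text{ for all }k\ge j\}$$
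increase to $\mathcal S$, up to a null set. Put $H_n=\sqrt n+\max_{k\le n}|L_k-v_k|$ and $h_k=\min(H_n,v_k/4)$.

Inequality (4) holds for every admissible choice of its parameters, so we may apply it pathwise with $z=Z_k$. On $\Omega_j$, for $j\le k<n$, it gives
$$|\theta_k|\le2\big(d(v_k-2h_k)-d(v_k+2h_k)\big)+C\rho(h_k).$$
The intervals $[v_k-2h_k,v_k+2h_k]$ lie in $[v_j/2,\infty)$ and cover each point at most $CH_n$ times. Also
$$\sum_{k<n}\rho(h_k)\le n\rho(\sqrt n)+\sum_{k<n}\rho(v_k/4)=o(\sqrt n).$$
Hence, on $\Omega_j$,
$$\sum_{k<n}|\theta_k|\le Cj+C\,d(v_j/2)H_n+o(\sqrt n).\tag{18}$$

For large $j$ we have $Cd(v_j/2)\le1/2$. Then (17) and (18) show that $H_n=O_{\mathbb P}(\sqrt n)$ on $\Omega_j$, and hence on $\mathcal S$. Letting $j\to\infty$ in (18) now gives $L_n-v_n=S_n+o_{\mathbb P}(\sqrt n)$ on $\mathcal S$.

Finally, $S_n/(\sigma\sqrt n)$ is asymptotically standard normal given $U_j$, for each fixed $j$. Since $\mathbb P(U_j\setminus\mathcal S)\to0$, the same holds given $\mathcal S$. ∎

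**Proof of Theorem 1 for $r=2$.** By Theorem 4(a), $(E_2)$ is equivalent to $n\mu-v_n=o(\sqrt n)$. Up to $O(1)$, this difference lies between $n\,d(\mu n)$ and $\sum_{k<n}d(\mu k/2)$. So $(E_2)$ is equivalent to (i). ∎

**Proof of Theorem 4(b).** We use the following case of [K, Theorem 1]. Suppose a Markov chain on $\mathbb R$ has these properties:

- it tends to $+\infty$ a.s.;
- its absolute jumps are stochastically dominated by one integrable variable;
- its jump from $x$ converges in law, as $x\to\infty$, to a law with mean $\mu>0$ that is not supported on any $a\mathbb Z$;
- the expected number of visits to a unit interval is bounded, uniformly over intervals and starting points.

Then the expected number of visits to $(y,y+h]$ tends to $h/\mu$.

In this proof, set $\log0=-1$. Let $\zeta(z)$ be the jump of $\log Z_n$ from $z\ge1$. By (1) and (2), for $x\ge1$,
$$\mathbb P(|\zeta(z)|>x)\le\mathbb P(J>x)+e^{-(x-1)/2}+\mathbb P(B>(x-1)/2).$$
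The right side is integrable in $x$. By (2) and (5), $\zeta(z)\to X$ in law.

By dominated convergence, for large $z_0$ the right-continuous version of $x\mapsto\inf_{z\ge z_0}\mathbb P(\zeta(z)>x)$ is the tail of an integrable law with positive mean. Let $\Sigma_n$ be a random walk with this step law. Starting from $z\geq z_0$, quantile coupling gives $\log Z_n\ge\log z+\Sigma_n$ as long as the right side has stayed at least $\log z_0$. This has two consequences.

First, the survival probability $\pi(z)$ from $z$ individuals tends to $1$ as $z\to\infty$.

Second, for some $n_0$ and $c>0$, with probability at least $c$ we have $\Sigma_n\ge0$ for all $n$ and $\Sigma_n>1$ for all $n\ge n_0$. By the strong Markov property, each unit interval above $\log z_0$ receives at most $n_0/c$ expected visits. The finitely many lower positive states are transient.

Given $\mathcal S$, the process $\log Z_n$ is again a Markov chain, and it tends to infinity. Since $\pi(z)\ge p$, conditioning multiplies the tail bound and the bound on visits by at most $1/p$. Since $\pi(z)\to1$, the jumps still converge in law to $X$. Extend the chain to $\mathbb R$ by using jumps with the law of $X$ at points outside $\{\log z:z\ge1\}$. The cited theorem now applies. ∎

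## 8. Proof of Corollary 3

Let $\widehat{\mathbb P}$ have density $Z_1/A$ with respect to $\mathbb P$. This change of measure preserves the law of $Q$. Put $\Xi=\log^+Z_1$. Since $\delta/(1+\delta)\le1-e^{-\delta}\le\delta$ and $1+\delta(y)\le B$,
$$\frac{\delta(y)}B\le1-e^{-\delta(y)}=\frac{\mathbb E[(Z_1-e^y)^+\mid Q]}A\le\min\big(\delta(y),\widehat{\mathbb P}(\Xi>y\mid Q)\big).\tag{19}$$

**(a)** By (19),
$$y^{(r-1)/2}d(y)\le\widehat{\mathbb E}[B\,\Xi^{(r-1)/2};\Xi>y],\qquad\int_0^\infty\mathbb E|X^\ell-X(y)^\ell|\,dy\le\ell\,\widehat{\mathbb E}[B^{r-2}\Xi].$$
By Young's inequality, both $B\,\Xi^{(r-1)/2}$ and $B^{r-2}\Xi$ are at most $B^r+\Xi^{r/2}$. Hence (i) and (ii) hold.

For sharpness, let $r\ge3$. Let $X$ have density proportional to
$$x^{-r-1}(\log x)^{-1}(\log\log x)^{-2}\quad\text{on }[16,\infty).$$
Put $H=X^2\log\log X$, and let $Q$ be the law on $\{1,\lceil e^H\rceil\}$ with mean $e^X$. Then $(N_r)$ holds, $\mathbb EB^r<\infty$, and $\widehat{\mathbb E}\,\Xi^a\le\mathbb E(H+1)^a<\infty$ for all $0<a<r/2$.

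For $y\le H-X$ we have $0\le X(y)\le\log2$. Thus $I(\infty)\ge c\,\mathbb E[X^{r-2}H]=\infty$, and $(E_r)$ fails. In this example $d(y)\le\mathbb E[X;H>y-1]=o(y^{-(r-1)/2})$, so it also shows that (ii) does not follow from (i).

**(b)** Hölder's inequality gives $u^{-\varepsilon}\le m_\varepsilon$, so $\mathbb EB^r<\infty$. Markov's inequality gives $\widehat{\mathbb P}(\log(Z_1/A)>x\mid Q)\le m_\varepsilon e^{-\varepsilon x}$. Therefore
$$\widehat{\mathbb E}\,\Xi^r\le C_\varepsilon\,\mathbb E(1+|X|+\log m_\varepsilon)^r<\infty.$$

**(c)** If $B$ is bounded, (19) gives $d(y)\asymp\mathbb E(Z_1-e^y)^+$. This quantity lies between $\frac12\mathbb E[Z_1;Z_1>2e^y]$ and $\mathbb E[Z_1;Z_1>e^y]$. So (i) is the stated tail condition, and $\int_0^\infty d(y)\,dy<\infty$ is equivalent to $\mathbb E[Z_1\log^+Z_1]<\infty$. For $r\ge4$, (i) implies (ii), because $\mathbb E|X^\ell-X(y)^\ell|\le Cd(y)$. Theorems 1 and 2 complete the proof. ∎
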